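\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Birationality of Endomorphisms of\\
       Quantized Weyl Algebras and\\
       Backelin's Lifting Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\mathrm e}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\labelenumi}{\roman{enumi}.)}

\newenvironment{PROOF}{{\sc Proof:}}{{\hspace*{\fill}$\square$}\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{COROLLARY}[LEMMA]{Corollary}
\newtheorem{DEFINITION}[LEMMA]{Definition}
\newtheorem{REMARK}[LEMMA]{Remark}
\newtheorem{DEDUCTION}[LEMMA]{Deduction}
\newtheorem{EXAMPLE}[LEMMA]{Example}

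\begin{document}
\maketitle

\begin{abstract}
We consider the quantized Weyl algebra $A_n^{(q)}$, the $n$-fold
tensor power of the algebra with the relation $yx-qxy=1$. For $q$ not
a root of unity we prove that every injective homomorphism from
$A_n^{(q)}$ to itself, or even to the quantum torus containing it,
induces an automorphism of the skew field of fractions. Thus a
birational $q$-analogue of Dixmier's conjecture holds for all $n$. We
apply this to Backelin's conjecture that every endomorphism of the
Weyl algebra $A_n$ lifts to the quantized Weyl algebra. Every
endomorphism lifts to each finite order in $q-1$ and every tame
automorphism lifts, but an endomorphism that lifts is necessarily
invertible. In particular, the lifting conjecture is false for all
$n\geq3$, it fails for $n=2$ together with Dixmier's conjecture, and
for $n=1$ the two conjectures are equivalent.
\end{abstract}

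\tableofcontents

\section{Introduction}
\label{IntroSec}

In \cite{Dix68} Dixmier determined the automorphisms of the first Weyl
algebra and asked whether all its endomorphisms are invertible. The
corresponding assertion for the $n$th complex Weyl algebra $A_n$
became known as Dixmier's conjecture. Tsuchimoto \cite{Tsu05} and
Belov-Kanel and Kontsevich \cite{BK07} proved that it is stably
equivalent to the Jacobian conjecture. Their method is the reduction
modulo a large prime, after which $A_n$ has a polynomial centre on
which an endomorphism induces a symplectic map. The same method
underlies the conjecture of Belov-Kanel and Kontsevich \cite{BK05}
relating automorphisms of $A_n$ to polynomial symplectomorphisms.
Lauritzen and Thomsen \cite{LT19} used it to show that birational
endomorphisms of $A_n$ are automorphisms.

Backelin \cite{Bac11} proposed to stay in characteristic zero and to
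obtain a large centre from the quantized Weyl algebra at a root of
unity instead. For this one first has to deform the given endomorphism
together with the algebra, and he conjectured that this is always
possible \cite[Conj.~3.1]{Bac11}: every endomorphism of $A_n$ should
be the value at $t=1$ of an endomorphism of $A_n^{(t)}$. He verified
this for the automorphisms of $A_1$. Endomorphisms of related algebras
have been studied by several authors. Richard \cite{Ric02} proved that
those of a simple quantum torus are invertible, and Kitchin and
Launois \cite{KL14,KL19} obtained the same for certain simple quantum
generalized Weyl algebras and their tensor powers. These arguments use
non-trivial units, which $A_n^{(q)}$ does not have, and in fact
Backelin's lifts are in general not surjective. On the level of skew
fields the situation is different again: by results of Fryer
\cite{Fry14} the skew field of fractions of $A_1^{(q)}$ is isomorphic
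to proper skew subfields of itself.

Recently Alp\"oge announced a counterexample to the Jacobian
conjecture in three variables (see \cite{Lon26} for its history and a
verification). It yields non-invertible endomorphisms of $A_n$ for
$n\geq3$, and the failure of Dixmier's conjecture for $A_2$ is the
subject of the preprint \cite{Pen26}. By themselves these examples do
not decide the lifting conjecture, because $A_n^{(q)}$ has many
non-invertible endomorphisms and because the lifting problem is
unobstructed in every finite order in $t-1$.

The purpose of this paper is to disprove the lifting conjecture. Our
main result says that, for $q$ not a root of unity, every injective
homomorphism from $A_n^{(q)}$ to its quantum torus is birational.
Birationality survives the passage to $t=1$, and hence no
non-invertible endomorphism of $A_n$ can be lifted. The proof is based
on the elements $f_i=[y_i,x_i]$, which play the role of a
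multiplicative quantum momentum mapping: conjugation by $f_i$ rescales
the $i$th pair of generators. The monomial absolute values for which
the images of all $f_i$ are small form a convex set, and this forces a
certain absolute value on the image to have only one monomial
extension. The use of leading terms in this context is familiar from
Artamonov and Cohn \cite{AC99}, and polyhedral methods for modules
over quantum tori were developed by Brookes and Groves \cite{BG00}.
Our construction of extensions is modelled on the description of the
spectral radius by multiplicative seminorms in Berkovich's theory
\cite[Chap.~1]{Ber90}.

We proceed as follows. Section~\ref{PrelimSec} introduces the
algebras, their monomial absolute values and the notion of a lift. In
Section~\ref{ExtSec} we extend absolute values from a skew subfield of
finite index and obtain a criterion for this index to be one.
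Section~\ref{BirSec} contains the proof of the birationality theorem.
In Section~\ref{LiftSec} we apply it to the lifting problem, give an
explicit counterexample and construct lifts of all tame automorphisms.
Some questions that remain open are listed at the end.

{\bf Conventions:} Algebras and homomorphisms are unital, and vector
spaces over skew fields are left vector spaces. An absolute value is
always multiplicative, non-archimedean and equal to $1$ on the
non-zero elements of the ground field.

\section{Preliminaries}
\label{PrelimSec}

Let $R$ be a commutative ring and $q\in R^\times$. The quantized Weyl
algebra $A_n^{(q)}(R)$ is the $R$-algebra with generators
$x_1,\dots,x_n,y_1,\dots,y_n$, where generators with different indices
commute and
\begin{equation}\label{RelEq}
 y_ix_i-qx_iy_i=1 .
\end{equation}
It is a free $R$-module with basis $x^ay^b$, $a,b\in\Z_{\geq0}^n$, and
it is filtered by the total degree. The Weyl algebra is
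$A_n=A_n^{(1)}(\C)$, where we also write $\partial_i$ for $y_i$. As
$A_n$ is simple, its endomorphisms are injective. The elements
\begin{equation}\label{fDefEq}
 f_i:=y_ix_i-x_iy_i=1+(q-1)x_iy_i
\end{equation}
satisfy, together with the $x_i$, the relations
\begin{equation}\label{TorusEq}
 x_ix_j=x_jx_i,\qquad f_if_j=f_jf_i,\qquad
 f_ix_j=q^{\delta_{ij}}x_jf_i .
\end{equation}

Now let $k$ be a field, let $q\in k^\times$ not be a root of unity,
and put $\A:=A_n^{(q)}(k)$. The quantum torus $T$ is the $k$-algebra
generated by $x_i^{\pm1},f_i^{\pm1}$ subject to (\ref{TorusEq}). It
has the basis of monomials $z^\lambda:=x^af^b$ with
$\lambda=(a,b)\in L:=\Z^{2n}$. We have
$z^\lambda z^\mu\in k^\times z^{\lambda+\mu}$ and
\begin{equation}\label{CommEq}
 z^\lambda z^\mu=q^{\langle\lambda,\mu\rangle}z^\mu z^\lambda,
 \qquad
 \langle(a,b),(a',b')\rangle:=b\cdot a'-b'\cdot a .
\end{equation}
The alternating form $\langle\cdot,\cdot\rangle$ is unimodular. By
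\begin{equation}\label{yEq}
 y_i=(q-1)^{-1}x_i^{-1}(f_i-1)
\end{equation}
we identify $\A$ with a subalgebra of $T$. Indeed, these elements
satisfy the defining relations, and the term of highest degree in $f$
of $x^ay^b$ is a non-zero multiple of $x^{a-b}f^b$, which shows
injectivity. Being iterated skew polynomial resp.\ skew Laurent rings,
$\A$ and $T$ are Noetherian domains and hence Ore domains. They have
the same skew field of fractions, which we call $D$.

For $a=\sum c_\lambda z^\lambda\in T$ we write
$\supp a:=\{\lambda\,|\,c_\lambda\neq0\}$. Given a weight, i.e.\ an
element $w\in\operatorname{Hom}(L,\R)$, and $a\neq0$ we define
\[
 |a|_w:=\max_{\lambda\in\supp a}\e^{w(\lambda)} ,
\]
and we denote by $\ini_w a$ the sum of those terms of $a$ at which the
maximum is attained. Since $w$ defines a grading of the domain $T$, we
have
\[
 \ini_w(ab)=\ini_w(a)\ini_w(b)\quad\textrm{ and }\quad
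 |ab|_w=|a|_w|b|_w .
\]
Like every absolute value on an Ore domain, $|\cdot|_w$ extends to the
skew field of fractions by $|ab^{-1}|_w=|a|_w/|b|_w$.

The following facts are well known (cf.\ \cite{MP88}).

\begin{LEMMA}\label{TorusLem}
\begin{enumerate}
\item The algebra $T$ is simple.
\item If $a,b\in T$ and $ab\in k^\times$, then $a$ is a scalar
multiple of a monomial.
\end{enumerate}
\end{LEMMA}
\begin{PROOF}
A two-sided ideal is stable under conjugation by all $z^\mu$. The
monomials are eigenvectors for these conjugations, and the characters
$\mu\mapsto q^{\langle\lambda,\mu\rangle}$ are pairwise different.
Hence a non-zero ideal contains a monomial, which is a unit. For ii.)
choose an injective weight $w$. For every $c\neq0$ we have
$|c|_w|c|_{-w}\geq1$, with equality only if $c$ has a single term.
This expression is multiplicative in $c$ and equals $1$ for $c=ab$.
\end{PROOF}

We finally fix what is meant by a lift.

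\begin{DEFINITION}
Let $(R,q)$ be one of the pairs $(\C[t,t^{-1}],t)$, $(\C[[h]],1+h)$ or
$(\C[h]/(h^N),1+h)$. A lift over $R$ of an endomorphism $\phi$ of
$A_n$ is an $R$-algebra endomorphism of $A_n^{(q)}(R)$ that induces
$\phi$ modulo $q-1$.
\end{DEFINITION}

Backelin's conjecture asserts that lifts over $\C[t,t^{-1}]$ always
exist. Substituting $t=1+h$ turns such a lift into a lift over
$\C[[h]]$. Note that $A_n^{(1+h)}(\C[[h]])$ is not completed: its
elements are polynomials in the generators. In finite order there is
no obstruction, because the deformation is formally trivial by the
usual realization of $y_i$ as a $q$-difference operator.

\begin{LEMMA}\label{FiniteLem}
Every endomorphism of $A_n$ has a lift over $\C[h]/(h^N)$ for every
$N\geq1$.
\end{LEMMA}
\begin{PROOF}
Put $R=\C[h]/(h^N)$ and
$p(\theta):=\sum_{j=1}^{N}\binom{\theta}{j}h^{j-1}\in R[\theta]$.
Pascal's rule gives $p(\theta+1)=(1+h)p(\theta)+1$, and we can write
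$p(\theta)=\theta r(\theta)$ with $r\equiv1$ modulo $h$. With
$\theta_i=x_i\partial_i$ the elements
$Y_i:=\partial_i\,r(\theta_i)\in A_n\otimes R$ satisfy
$x_iY_i=p(\theta_i)$ and $Y_ix_i=p(\theta_i+1)$. Hence
$x_i\mapsto x_i$, $y_i\mapsto Y_i$ defines a homomorphism
$A_n^{(1+h)}(R)\to A_n\otimes R$. It is a map of free $R$-modules
which is the identity modulo $h$, so it is an isomorphism. Transport
$\phi\otimes\mathrm{id}$ by this isomorphism.
\end{PROOF}

\section{Extension of Absolute Values to $D$}
\label{ExtSec}

In this section $E\subseteq D$ is a skew subfield containing $k$ such
that $d:=\dim_ED$ is finite, and $|\cdot|$ is an absolute value on
$E$. We say that a weight $w$ \emph{extends} $|\cdot|$ if $|\cdot|_w$
restricts to $|\cdot|$ on $E$. For commutative fields one would
compute $d$ by counting extensions of $|\cdot|$. For skew fields even
the existence of an extension needs an argument, and we shall obtain
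it from the fact that the monomials commute up to scalars.

By a seminorm we mean a map $N:D\to\R_{\geq0}$ with
\[
 N(u+u')\leq\max\{N(u),N(u')\},\qquad N(cu)=|c|N(u)
 \qquad(u,u'\in D,\ c\in E).
\]
We fix a basis $u_1=1,u_2,\dots,u_d$ of $D$ over $E$ and put
$N_0(\sum c_iu_i):=\max_i|c_i|$. For every seminorm $N$ and all
$u,a\in D$ we then have
\begin{equation}\label{BasicEq}
 N(ua)\leq N_0(u)\max_iN(u_ia).
\end{equation}

\begin{DEFINITION}
A seminorm $N\neq0$ is called admissible if for every $\mu\in L$ there
is a constant $C$ with
\begin{equation}\label{BoundEq}
 N(uz^\mu)\leq C\,N(u)\quad\textrm{ for all }u\in D .
\end{equation}
It is called homogeneous of weight $w$ if
$N(uz^\mu)=\e^{w(\mu)}N(u)$ for all $u\in D$ and $\mu\in L$.
\end{DEFINITION}

By (\ref{BasicEq}) the norm $N_0$ is admissible. The homogeneous
seminorms are described by the next lemma.

\begin{LEMMA}\label{HomLem}
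Let $N\neq0$ be homogeneous of weight $w$. Then $N=N(1)|\cdot|_w$, and
$w$ extends $|\cdot|$.
\end{LEMMA}
\begin{PROOF}
We first show that
\begin{equation}\label{MultEq}
 N(ua)=N(u)|a|_w\quad\textrm{ for all }u\in D,\ a\in T .
\end{equation}
The inequality $\leq$ is clear. Consider
\[
 \gr D:=\bigoplus_{r>0}\{N\leq r\}/\{N<r\},\qquad
 \gr E:=\bigoplus_{r>0}\{|\cdot|\leq r\}/\{|\cdot|<r\} .
\]
Then $\gr D$ is a graded $(\gr E,T)$-bimodule, where $T$ is graded by
$w$. Homogeneous elements of $\gr D$ that are linearly independent
over $\gr E$ have representatives that are linearly independent over
$E$, since the largest terms of a relation over $E$ would give a
relation over $\gr E$. Such a family therefore has at most $d$
members. As the non-zero homogeneous elements of $\gr E$ are
invertible, every graded $\gr E$-submodule of $\gr D$ is generated by
a maximal family of this kind and is thus finitely generated.

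Suppose that $N(ua)<N(u)|a|_w$. Then $N(u)>0$, and the class
$[u]\neq0$ of $u$ is annihilated by $\ini_wa\neq0$. Because $T$ is an
Ore domain, the elements of $\gr D$ annihilated by some non-zero
element of $T$ form a sub-bimodule. It contains the graded
sub-bimodule $V$ generated by $[u]$. Choose finitely many generators
of $V$ over $\gr E$. Their annihilators are non-zero right ideals of
$T$, so by the Ore condition they have a non-zero intersection, and
this intersection annihilates $V$. The annihilator of the right
$T$-module $V\neq0$ is therefore a non-zero proper two-sided ideal.
This contradicts Lemma~\ref{TorusLem} and proves (\ref{MultEq}).

For $u=ab^{-1}$ with $a,b\in T$ we get
$N(u)|b|_w=N(a)=N(1)|a|_w$, i.e.\ $N=N(1)|\cdot|_w$. In particular
$N(1)\neq0$, and for $c\in E$ we have $|c|N(1)=N(c)=N(1)|c|_w$.
\end{PROOF}

Next we show that an admissible seminorm can be made homogeneous with
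respect to one monomial at a time, with control of the growth rate.

\begin{LEMMA}\label{LimitLem}
Let $N$ be admissible, let $m$ be a monomial and put
$a_j:=\log\max_iN(u_im^j)$ for $j\geq0$. There are real numbers $s_0$
with
\begin{equation}\label{GrowthEq}
 \sup_{j\geq0}\,(a_j-s_0j)=\infty .
\end{equation}
For each of them there exist $s\geq s_0$ and a seminorm $N'\neq0$ such
that
\begin{enumerate}
\item $N'(um)=\e^sN'(u)$ for all $u\in D$,
\item every estimate (\ref{BoundEq}) that holds for $N$ holds for $N'$
with the same constant.
\end{enumerate}
\end{LEMMA}
\begin{PROOF}
By (\ref{BasicEq}) we have $\max_iN(u_i)>0$. Admissibility, applied to
$m$ and $m^{-1}$, shows that all $a_j$ are finite and that
$|a_{j+1}-a_j|\leq K$ for some constant $K$. Hence every $s_0<-K$
satisfies (\ref{GrowthEq}).

Now assume (\ref{GrowthEq}). For each integer $\nu\geq1$ choose
$j_\nu\geq0$ at which $a_j-s_0j-j^2/\nu$ is maximal. By
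(\ref{GrowthEq}) these maxima tend to infinity, and so
$j_\nu\to\infty$. Maximality means that
\begin{equation}\label{ParabEq}
 a_{j_\nu+l}-a_{j_\nu}\leq s_\nu l+l^2/\nu
 \quad\textrm{ for }l\geq-j_\nu,\qquad
 s_\nu:=s_0+2j_\nu/\nu .
\end{equation}
Taking $l=-1$ we find $s_0\leq s_\nu\leq K+1$ for large $\nu$. The
seminorms
\[
 N_\nu(u):=\e^{-a_{j_\nu}}N(um^{j_\nu})
\]
satisfy $\max_iN_\nu(u_i)=1$ and hence $N_\nu\leq N_0$. Fix a
non-principal ultrafilter on the positive integers, and let
$s\geq s_0$ and $N_\infty(u)$ be the limits of $s_\nu$ and $N_\nu(u)$
along it. Then $N_\infty$ is a seminorm with $\max_iN_\infty(u_i)=1$.
From (\ref{BasicEq}) and (\ref{ParabEq}) we obtain
\[
 N_\infty(um^l)\leq\e^{sl}N_0(u)\quad\textrm{ for all }l\in\Z .
\]
Therefore
\[
 N'(u):=\sup_{l\in\Z}\e^{-sl}N_\infty(um^l)
\]
is finite and defines a non-zero seminorm satisfying i.). Finally
$z^\mu m^l$ and $m^lz^\mu$ differ by a factor in $k^\times$, which has
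absolute value $1$. Thus an estimate (\ref{BoundEq}) passes from $N$
to $N_\nu$, to $N_\infty$ and to $N'$.
\end{PROOF}

\begin{DEDUCTION}\label{ExtDed}
There is a weight extending $|\cdot|$. More precisely, if
(\ref{GrowthEq}) holds for $N=N_0$, $m=z^\lambda$ and some $s_0$, then
there is such a weight $w$ with $w(\lambda)\geq s_0$.
\end{DEDUCTION}
\begin{PROOF}
Apply Lemma~\ref{LimitLem} to $N_0$ and $z^\lambda$, and then
successively to the monomials $x_1,\dots,x_n,f_1,\dots,f_n$. By ii.)
each new seminorm is admissible. An identity $N(uz^\mu)=\e^sN(u)$
amounts to two estimates (\ref{BoundEq}), for $\mu$ and for $-\mu$, so
it is preserved in all later steps. We end with a homogeneous seminorm
whose weight satisfies $w(\lambda)\geq s_0$, and Lemma~\ref{HomLem}
applies.
\end{PROOF}

We can now prove the criterion that will be used in the next section.

\begin{PROPOSITION}\label{CritProp}
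Assume that $|E^\times|=\e^\Z$, that only one weight $w$ extends
$|\cdot|$, and that $E$ is dense in $D$ with respect to $|\cdot|_w$.
Then $E=D$.
\end{PROPOSITION}
\begin{PROOF}
We claim that for every monomial $m=z^\lambda$ there is a constant $C$
with
\begin{equation}\label{PowerEq}
 N_0(um^l)\leq C\e^{lw(\lambda)}N_0(u)
 \quad\textrm{ for all }u\in D,\ l\geq0 .
\end{equation}
By density there is $c\in E$ with $|c|=|m|_w$. Let $\mathcal O$ be the
valuation ring of $E$ and let
$\Lambda:=\{N_0\leq1\}=\bigoplus_i\mathcal Ou_i$. Since
$c^{-1}\mathcal Oc=\mathcal O$, the additive map
$\sigma(u):=c^{-1}um$ satisfies
$\sigma^l(\Lambda)=\sum_i\mathcal O\sigma^l(u_i)$. Moreover
$N_0(\sigma^l(u))=\e^{-lw(\lambda)}N_0(um^l)$. Consider the increasing
chain of finitely generated $\mathcal O$-modules
\[
 \Lambda_j:=\Lambda+\sigma(\Lambda)+\dots+\sigma^j(\Lambda).
\]
If $\Lambda_{j+1}=\Lambda_j$ for some $j$, then $\Lambda_j$ is stable
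under $\sigma$. In this case the numbers $N_0(\sigma^l(u_i))$ are
bounded, and (\ref{PowerEq}) follows from (\ref{BasicEq}).

Otherwise $\Lambda_j/\Lambda$ has length at least $j$ for every $j$.
Let $\e^r$ be the maximum of $N_0$ on $\Lambda_j$. The module
$\{N_0\leq\e^r\}/\Lambda$ has length $rd$, so $r\geq j/d$. The maximum
is attained at one of the generators $\sigma^l(u_i)$ with $l\leq j$.
For this $l$, with $a_l$ formed from $N_0$ as in Lemma~\ref{LimitLem},
we get
\[
 a_l-\Bigl(w(\lambda)+\frac1{2d}\Bigr)l
 \;\geq\;\frac jd-\frac l{2d}\;\geq\;\frac j{2d}.
\]
Thus (\ref{GrowthEq}) holds with $s_0=w(\lambda)+\frac1{2d}$, and
Deduction~\ref{ExtDed} yields a second weight extending $|\cdot|$.
This contradiction proves the claim.

Applying (\ref{PowerEq}) to $x_i^{\pm1}$ and $f_i^{\pm1}$ we see that
\[
 N(u):=\sup_{\mu\in L}\e^{-w(\mu)}N_0(uz^\mu)
\]
is finite. It is a homogeneous seminorm of weight $w$ with
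$N\geq N_0$, and so Lemma~\ref{HomLem} gives $N_0\leq N(1)|\cdot|_w$.
If $d\geq2$, then $N_0(u_2-c')\geq1$ for all $c'\in E$, because
$u_1=1$. Then $u_2$ would not lie in the closure of $E$. Hence $d=1$.
\end{PROOF}

\section{Homomorphisms from $\A$ to the Quantum Torus}
\label{BirSec}

In this section $\Phi:\A\to T$ is a homomorphism of $k$-algebras. We
write
\[
 X_i:=\Phi(x_i),\qquad Y_i:=\Phi(y_i),\qquad F_i:=\Phi(f_i)
\]
and assume that all $F_i$ are different from zero. Our aim is to
verify the hypotheses of Proposition~\ref{CritProp} for the skew field
generated by the image.

\begin{LEMMA}\label{IndexLem}
The map $\Phi$ extends to an embedding $D\to D$, and $D$ has finite
dimension over the image $E:=\Phi(D)$.
\end{LEMMA}
\begin{PROOF}
By (\ref{RelEq}) we have $X_i\neq0$. The $X_i$ and $F_i$ satisfy
(\ref{TorusEq}), so they define a homomorphism $T\to D$, which agrees
with $\Phi$ on $\A$ by (\ref{fDefEq}). It is injective since $T$ is
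simple, and therefore it extends to $D$.

Let $T_j$ be the span of the $z^\lambda$ with
$\|\lambda\|_\infty\leq j$, and choose $c$ such that all $X_i,Y_i$ lie
in $T_c$. Suppose that $a_1,\dots,a_r\in T_{c'}$ are linearly
independent over $E$. Then $(b_l)\mapsto\sum_l\Phi(b_l)a_l$ embeds the
$r$-tuples of elements of $\A$ of degree at most $j$ into $T_{cj+c'}$.
Hence
\[
 r\binom{j+2n}{2n}\leq(2cj+2c'+1)^{2n}
\]
for all $j$, which gives $r\leq(2n)!\,(2c)^{2n}$. So the $E$-span $ET$
of $T$ has finite dimension. Right multiplication by $0\neq b\in T$ is
an injective $E$-linear map of $ET$ and hence is bijective. It follows
that $Tb^{-1}\subseteq ET$ for all such $b$, i.e.\ $ET=D$.
\end{PROOF}

We now study the set of weights
\[
 \Omega:=\{w\,|\;|F_i|_w<1\textrm{ for }i=1,\dots,n\}.
\]
Since the $F_i$ lie in $T$, it is defined by the finitely many linear
inequalities $w(\lambda)<0$, $\lambda\in\bigcup_i\supp F_i$. In
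particular it is convex.

\begin{LEMMA}\label{ConeLem}
If $\Omega$ is not empty, there is a basis
$\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ of $L$ such that, with
$M:=\sum_j\Z\alpha_j$,
\[
 \supp\ini_wX_i=\{\alpha_i\}\quad\textrm{ and }\quad
 \supp\ini_wF_i\subseteq\beta_i+M
\]
for all $i$ and all $w\in\Omega$.
\end{LEMMA}
\begin{PROOF}
For $w\in\Omega$ the equation $(q-1)X_iY_i=F_i-1$ implies
\[
 \ini_w(X_i)\ini_w(Y_i)=(1-q)^{-1}.
\]
By Lemma~\ref{TorusLem} the weight $w$ therefore attains its maximum
on $\supp X_i$ at a single point $\alpha_i$. This point is locally
constant as a function of $w$. As $\Omega$ is connected, it does not
depend on $w\in\Omega$.

Next we take initial forms in $X_iX_j=X_jX_i$ and
$F_iX_j=q^{\delta_{ij}}X_jF_i$. Since $q$ is not a root of unity,
(\ref{CommEq}) yields
\begin{equation}\label{PairEq}
 \langle\alpha_i,\alpha_j\rangle=0,\qquad
 \langle\beta,\alpha_j\rangle=\delta_{ij}
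 \quad\textrm{ for }\beta\in\supp\ini_wF_i,\ w\in\Omega .
\end{equation}
Choose $\beta_i\in\supp\ini_{w}F_i$ for one fixed $w\in\Omega$. By
(\ref{PairEq}) the Gram matrix of the $2n$ vectors $\alpha_i,\beta_i$
has determinant $1$, so they form a basis of $L$. Expanding in this
basis we see that a vector orthogonal to all $\alpha_j$ lies in $M$.
By (\ref{PairEq}) this applies to $\beta-\beta_i$ for every
$w\in\Omega$ and every $\beta\in\supp\ini_wF_i$.
\end{PROOF}

Let $w_0$ be the weight $w_0(a,b)=-(b_1+\dots+b_n)$. We equip $E$ with
the absolute value $|\Phi(u)|:=|u|_{w_0}$, so that
\begin{equation}\label{ValueEq}
 |X_i|=1,\qquad|F_i|=\e^{-1},\qquad|E^\times|=\e^\Z .
\end{equation}

\begin{LEMMA}\label{UniqueLem}
Exactly one weight $w$ extends $|\cdot|$, and $E$ is dense in $D$ with
respect to $|\cdot|_w$.
\end{LEMMA}
\begin{PROOF}
An extension exists by Lemma~\ref{IndexLem} and
Deduction~\ref{ExtDed}. By (\ref{ValueEq}) every extension $w$ lies in
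$\Omega$. Lemma~\ref{ConeLem} and (\ref{ValueEq}) then give first
$w(\alpha_i)=0$ and afterwards $w(\beta_i)=-1$. This determines $w$
and also shows that $|D^\times|_w=\e^\Z$.

The set $U:=\{u\in D\,|\;|u-1|_w<1\}$ is a normal subgroup of
$D^\times$. Hence $G:=E^\times U$ is a subgroup, and it consists of
those $u\neq0$ for which there is $c\in E$ with $|u-c|_w<|u|_w$. For
$0\neq a\in T$ we have $a\in G$ if and only if $\ini_wa\in G$. If all
terms of $\ini_wa$ lie in $G$, then $\ini_wa\in G$, as one sees by
adding their approximations.

From $X_i\in E$ we now get $z^{\alpha_i}\in G$ and thus $z^\mu\in G$
for all $\mu\in M$. By Lemma~\ref{ConeLem} we can write
$\ini_wF_i=g_iz^{\beta_i}$ with $g_i\neq0$ and $\supp g_i\subseteq M$.
Then $g_i\in G$, and $F_i\in E$ implies $z^{\beta_i}\in G$. So $G$
contains all monomials, hence all non-zero elements of $T$, and
$G=D^\times$. For every $u\in D$ there is consequently $c\in E$ with
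$|u-c|_w\leq\e^{-1}|u|_w$. Iterating this we obtain the density.
\end{PROOF}

Together with Proposition~\ref{CritProp} these lemmas give our main
result.

\begin{THEOREM}\label{BirTheo}
Let $k$ be a field and let $q\in k^\times$ not be a root of unity. For
a $k$-algebra homomorphism $\Phi:A_n^{(q)}(k)\to T$, and in particular
for an endomorphism of $A_n^{(q)}(k)$, the following are equivalent:
\begin{enumerate}
\item $\Phi(f_i)\neq0$ for $i=1,\dots,n$.
\item $\Phi$ is injective.
\item $\Phi$ extends to an automorphism of the skew field $D$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
Clearly iii.) implies ii.), and ii.) implies i.). If i.) holds, then
by Lemma~\ref{IndexLem}, equation (\ref{ValueEq}) and
Lemma~\ref{UniqueLem} the skew field $E=\Phi(D)$ satisfies all
hypotheses of Proposition~\ref{CritProp}. Hence $\Phi(D)=D$.
\end{PROOF}

\begin{REMARK}
Condition i.) is not automatic, as the homomorphism $x_i\mapsto1$,
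$y_i\mapsto(1-q)^{-1}$ shows. Moreover, an injective endomorphism of
$\A$ need not be surjective. For $n=1$ consider Backelin's
endomorphism $x\mapsto x$, $y\mapsto y+f=(1+(q-1)x)y+1$. It preserves
the degree in $y$, and in each element of degree one of its image the
coefficient of $y$ is divisible by $1+(q-1)x$. So $y$ is not in the
image.
\end{REMARK}

\section{Lifts of Endomorphisms of the Weyl Algebra}
\label{LiftSec}

We now return to the lifting problem. An endomorphism $\phi$ of $A_n$
is called birational if the induced endomorphism of the skew field of
fractions is surjective. Equivalently, for every $a\in A_n$ there are
$b,c\in A_n$ with
\begin{equation}\label{BirEq}
 b\neq0\quad\textrm{ and }\quad\phi(b)\,a=\phi(c).
\end{equation}
We shall use the theorem of Lauritzen and Thomsen \cite{LT19} that a
birational endomorphism of a Weyl algebra over a field of
characteristic zero is an automorphism.

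\begin{THEOREM}\label{LiftTheo}
If an endomorphism $\phi$ of $A_n$ has a lift over $\C[t,t^{-1}]$ or
over $\C[[h]]$, then $\phi$ is birational and hence an automorphism.
\end{THEOREM}
\begin{PROOF}
It suffices to consider a lift $\Phi$ over $R=\C[[h]]$. We extend it
to $k=\C((h))$, where $q=1+h$ is not a root of unity. By
(\ref{fDefEq}) we have $\Phi(f_i)\equiv1$ modulo $h$, so
Theorem~\ref{BirTheo} applies.

Let $a\in A_n$ and choose a preimage $\tilde a\in A_n^{(q)}(R)$. There
are $\tilde b,\tilde c\in A_n^{(q)}(k)$ with $\tilde b\neq0$ and
$\tilde a=\Phi(\tilde b^{-1}\tilde c)$, i.e.\
$\Phi(\tilde b)\tilde a=\Phi(\tilde c)$. After multiplying $\tilde b$
and $\tilde c$ by the same power of $h$, we may assume that both lie
in $A_n^{(q)}(R)$ and that their reductions $b,c\in A_n$ do not both
vanish. Reducing modulo $h$ we get $\phi(b)a=\phi(c)$. If $b$ were
zero, the injectivity of $\phi$ would give $c=0$ as well. Hence
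(\ref{BirEq}) holds.
\end{PROOF}

The following counterexample uses only the first assertion of this
theorem.

\begin{EXAMPLE}\label{KellerEx}
Alp\"oge's map $P=(P_1,P_2,P_3):\C^3\to\C^3$ is given by
\begin{align*}
 P_1&=(1+x_1x_2)^3x_3+x_2^2(1+x_1x_2)(4+3x_1x_2),\\
 P_2&=x_2+3x_1(1+x_1x_2)^2x_3+3x_1x_2^2(4+3x_1x_2),\\
 P_3&=2x_1-3x_1^2x_2-x_1^3x_3 .
\end{align*}
Its Jacobian determinant is $-2$ (cf.\ \cite{Lon26}), and the points
$p=(0,0,-\frac14)$ and $p'=(1,-\frac32,\frac{13}2)$ both have the
image $(-\frac14,0,0)$. For $n\geq3$ we put $P_i=x_i$ for $i>3$ and
fill up $p$ and $p'$ by zeros. The polynomial vector fields $\xi_i$
with $\xi_i(P_j)=\delta_{ij}$ commute, and so
\[
 \phi(x_i):=P_i,\qquad\phi(\partial_i):=\xi_i
\]
defines an endomorphism of $A_n$. Since the $\xi_i$ form a basis of
the polynomial vector fields, the $\xi^\gamma$ form a basis of $A_n$
as a left $\C[x]$-module.

Suppose that (\ref{BirEq}) holds for $a=x_1$, with
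$b=\sum b_\gamma(x)\partial^\gamma$ and
$c=\sum c_\gamma(x)\partial^\gamma$. Take $\gamma$ of maximal length
with $b_\gamma\neq0$. Comparing the coefficients of $\xi^\gamma$ gives
$(b_\gamma\circ P)\,x_1=c_\gamma\circ P$. The local inverses of $P$ at
$p$ and at $p'$ then have the same first component, namely
$c_\gamma/b_\gamma$. This is impossible, since the first coordinates
of $p$ and $p'$ differ. Hence $\phi$ is not birational and has no lift
over $\C[t,t^{-1}]$ or $\C[[h]]$.
\end{EXAMPLE}

In view of Lemma~\ref{FiniteLem} one may ask how the failure shows up
in finite order. It does so through the degrees of the lifts.

\begin{COROLLARY}
Let $\phi$ be a non-invertible endomorphism of $A_n$. Let $d_N$ be the
least integer such that $\phi$ has a lift over $\C[h]/(h^N)$ sending
all generators to elements of degree at most $d_N$. Then
$d_N\to\infty$ for $N\to\infty$.
\end{COROLLARY}
\begin{PROOF}
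The sequence $d_N$ is non-decreasing. Lifts of degree at most a fixed
number are the solutions of a finite system of polynomial equations
over $\C[[h]]$ in finitely many unknowns. By Greenberg's theorem
\cite{Gre66} such a system has a solution in $\C[[h]]$ if it has one
modulo every power of $h$. So if $d_N$ were bounded, $\phi$ would lift
over $\C[[h]]$, contradicting Theorem~\ref{LiftTheo}.
\end{PROOF}

In the positive direction we extend Backelin's lifts from $n=1$ to all
$n$. Following \cite{BK05}, an automorphism of $A_n$ is called tame if
it lies in the group generated by $\mathrm{Sp}(2n,\C)$ and the
automorphisms
\[
 \tau_W:\quad x_i\mapsto x_i,\qquad
 \partial_i\mapsto\partial_i+\frac{\partial W}{\partial x_i}
 \qquad(W\in\C[x]).
\]
The lifts in the next proof have the form of the quantum mutations of
Fock and Goncharov \cite{FG09}.

\begin{PROPOSITION}\label{TameProp}
Every tame automorphism of $A_n$ has a lift over $\C[t,t^{-1}]$.
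\end{PROPOSITION}
\begin{PROOF}
First let $W=cx^a$ with $c\in\C$. In the quantum torus over $\C(t)$ we
put
\[
 g_i:=\prod_{l=0}^{a_i-1}\bigl(1+c(t-1)t^lx^a\bigr),
 \qquad F_i:=g_if_i .
\]
Using $f_ix^a=t^{a_i}x^af_i$ we find
\[
 F_iF_j=\prod_{l=0}^{a_i+a_j-1}\bigl(1+c(t-1)t^lx^a\bigr)f_if_j
 =F_jF_i ,
\]
so the $x_i$ and $F_i$ satisfy (\ref{TorusEq}). Consequently the $x_i$
and
\[
 Y_i:=(t-1)^{-1}x_i^{-1}(F_i-1)
 =g_iy_i+x_i^{-1}\,\frac{g_i-1}{t-1}
\]
satisfy the defining relations of the quantized Weyl algebra. As
$g_i-1$ is divisible by $(t-1)x_i$ in $\C[t][x]$, the element $Y_i$
lies in $A_n^{(t)}(\C[t,t^{-1}])$. At $t=1$ it becomes
$\partial_i+ca_ix_i^{-1}x^a$, and so we have lifted $\tau_W$. Lifts
can be composed and $\tau_{W+W'}=\tau_W\tau_{W'}$, hence every
$\tau_W$ lifts.

Exchanging $x_i$ and $y_i$ defines an anti-automorphism of
$A_n^{(t)}(\C[t,t^{-1}])$. Conjugation by it yields lifts of the
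automorphisms $\tau'_W$ which fix the $\partial_i$ and send $x_i$ to
$x_i+\frac{\partial W}{\partial x_i}(\partial)$. For quadratic $W$ the
$\tau_W$ and $\tau'_W$ are the unipotent upper and lower block
triangular symplectic matrices, which generate $\mathrm{Sp}(2n,\C)$.
The set of all $\tau_W$ and $\tau'_W$ is closed under inversion, so
every tame automorphism is a product of them.
\end{PROOF}

We summarize what this means for \cite[Conj.~3.1]{Bac11}.

\begin{DEDUCTION}
For every $n$, Backelin's lifting conjecture for $A_n$ implies
Dixmier's conjecture for $A_n$. Moreover:
\begin{enumerate}
\item The lifting conjecture is false for every $n\geq3$.
\item For $n=2$ every non-invertible endomorphism of $A_2$ is a
counterexample to it. Such endomorphisms exist according to the
preprint \cite{Pen26}.
\item An endomorphism of $A_1$ has a lift over $\C[t,t^{-1}]$ if and
only if it is an automorphism. Hence for $n=1$ the two conjectures are
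equivalent.
\end{enumerate}
\end{DEDUCTION}
\begin{PROOF}
The first assertion and ii.) follow from Theorem~\ref{LiftTheo}, and
i.) is Example~\ref{KellerEx}. For iii.) we use in addition
Proposition~\ref{TameProp} and Dixmier's theorem \cite{Dix68} that all
automorphisms of $A_1$ are tame.
\end{PROOF}

\section*{Outlook and open Problems}

Our results leave the following questions undecided.
\begin{enumerate}
\item For $n\geq2$ the endomorphisms of $A_n$ that lift over
$\C[t,t^{-1}]$ form a monoid lying between the group of tame
automorphisms and the group of all automorphisms. We do not know
whether every automorphism lifts. This is the part of the lifting
conjecture that is relevant for Backelin's approach to the conjecture
of \cite{BK05}.
\item The proof of Lemma~\ref{ConeLem} uses that each product $X_iY_i$
has a constant initial form on one convex set of weights. For the
quantized Weyl algebras of Maltsiniotis, whose relations couple
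different pairs of generators, this argument does not apply directly.
It would be interesting to know whether Theorem~\ref{BirTheo} remains
true for them.
\end{enumerate}

\end{document}
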